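\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cC{\mathcal C}

\begin{document}

\title{Complete bipartite graphs flexible in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flexible frameworks of complete bipartite graphs in the plane are known.
We find all flexible frameworks of $K_{m,n}$ in Euclidean 3-space when each part
has nine joints no three of which are collinear. There are three families, and
nine cannot be replaced by eight. For joints in general position in Euclidean,
spherical or hyperbolic 3-space, we give the classification for all but finitely
many pairs $(m,n)$, $m,n\ge4$. We also show that a flexible framework in general
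position exists exactly when $\min(m,n)\le5$ or $m=n=6$. In higher dimensions it
exists for all $m$ and $n$. The proofs need no computer.
\end{abstract}

\section{Introduction. Main results}

The main theorem of Kovalev and Orevkov \cite{KO} says that a planar framework of
$K_{m,n}$, $m,n\ge3$, with distinct joints is flexible only if it is one of Dixon's
two mechanisms \cite{Di}. Either its parts lie on two perpendicular lines, or they
lie at the vertices of two rectangles with common axes. We study the same problem
in Euclidean space $E^3$, and in \S\ref{s.sph} in $S^3$ and $H^3$.

An {\it $(m,n)$-framework} $\mathbf p$ consists of two disjoint sets $P$ and $Q$
(the {\it parts}) of $m$ and $n$ points (the {\it joints}), with a {\it rod} between
each $p\in P$ and each $q\in Q$. Two placements of the joints are {\it equivalent}
if they give the same rod lengths. We call $\mathbf p$ {\it flexible} if some
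continuous motion keeps the rod lengths and changes the distance between some two
joints. By the curve selection lemma, this means that $\mathbf p$ is a limit of
equivalent placements not congruent to it.

\begin{theorem}\label{t1}
Suppose that each part of a framework in $E^3$ contains nine joints no three of
which are collinear. Then the framework is flexible if and only if, up to exchange
of the parts, one of the following holds.

{\rm(F1)} $P$ and $Q$ lie in two perpendicular planes, and the common line of these
planes does not contain joints $p,q,p',q'$ in this order $(p,p'\in P$, $q,q'\in Q)$.

{\rm(F2)} $Q$ lies on a conic $B=0$ in a plane $\beta$, and $B>0$ on $P\cap\beta$.

{\rm(F3)} In some orthogonal coordinates $x=(x',x'')\in\R^2\times\R$,
$$P\subset\{|x'|=r_1,\ |x''|=h_1\},\qquad Q\subset\{|x'|=r_2,\ |x''|=h_2\},$$
where $r_i,h_i>0$ and $(r_1,h_1)\ne(r_2,h_2)$.
\end{theorem}

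Family (F1) extends Dixon's first mechanism. The four circles in (F3) are obtained
by revolving his second mechanism about one of its axes. In the next theorem only
one part has to be large. Put $\sigma(x)=(x_1^2,x_2^2,x_3^2)$.

\begin{theorem}\label{t2}
Suppose that $P\subset E^3$ is not contained in a union of two planes and that $Q$
is not planar.

{\rm(a)} If the framework is flexible, then $Q$ lies in two parallel planes.

{\rm(b)} If $m\ge9$, then the framework is flexible if and only if

{\rm(F4)} in some orthogonal coordinates $\sigma(Q)$ is a single point, and
$\sigma(P)$ lies on a line not passing through this point.
\end{theorem}

In (F4), the part $Q$ lies at the vertices of a rectangular box, so $n\le8$, and
$P$ lies on a quartic curve with the same planes of symmetry. By (a), every flexible
complete bipartite framework in $E^3$ has a part contained in two planes.

A framework in $E^d$ is {\it in general position} if no $d+1$ of its joints lie in
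a hyperplane. For $d=2$ and $m,n\ge3$, a flexible one exists exactly when $m,n\le4$,
by \cite{KO}. We settle all the other dimensions.

\begin{theorem}\label{t3}
Let $m,n\ge d+1$. A flexible $(m,n)$-framework in general position exists in $E^3$
if and only if $\min(m,n)\le5$ or $m=n=6$. In $E^d$, $d\ge4$, it always exists.
\end{theorem}

\begin{remark}
Nine cannot be replaced by eight in Theorem~\ref{t1}, even for one part. Indeed,
in (F4) take all eight vertices of the box and any number $m\ge 9$ of points of the
quartic, no four of them coplanar.
\end{remark}

\begin{remark}
We do not obtain a list of all flexible complete bipartite frameworks in $E^3$.
In general position, Theorems~\ref{t2} and~\ref{t3} give the list for all
$m\ge n\ge4$ except ten pairs: those with $n\le5$, $m\le8$, and $(6,6)$. We do not
know whether $m\ge9$ is needed in Theorem~\ref{t2}(b). Theorem~\ref{t1} also leaves
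out parts concentrated on a few lines. When neither part is planar, a line through
three joints of one part moves as a solid bar and can carry any number of further
joints, so there large $m$ and $n$ do not simplify the problem.
\end{remark}

The planar theorem was preceded by \cite{MT} for $m\ge3$, $n\ge5$ and by
\cite{WH,GLS} for $m=n=3$; for $K_{3,3}$ on the sphere see \cite{GGLS}. In arbitrary
dimension, infinitesimal flexibility was described in \cite{BR,Wh} and universal
rigidity in \cite{CG}. The sign conditions in (F1) and (F2) are akin to the separation
by a quadric used in \cite{CG}. We do not claim the mechanisms themselves as new.
They are natural extensions of Dixon's, and spatial mechanisms with joints on conics
or in perpendicular planes were studied by Wunderlich \cite{Wu}. What is new, to our
knowledge, is that there are no others. Lemma~\ref{l.leg} is a form of the known
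affine relation between two placements, which Stachel \cite{St} expressed through
confocal quadrics. The idea of examining the points at infinity of a complexified
motion is used in \cite{GGLS,GLS}.

\section{A general scheme of the proofs}\label{s.scheme}

Let $f(x)=G(x+u)-c$ be a quadratic polynomial on $\R^d$ with nondegenerate quadratic
part $G$. Its Legendre transform is
$$f^*(y)=G^{-1}(y)-2u\cdot y+c .$$
We have $f^{**}=f$, and $f^*(y)=\max_x(2x\cdot y-f(x))$ when $G>0$. Put
$f_0=f_0^*=|x|^2$. The correspondence between $f-f_0$ and $f^*-f_0$ does not depend
on the choice of orthogonal coordinates. If $G=L^TL$, the {\it deformation by $f$}
replaces $p\in P$ by $p'=L(p+u)$ and $q\in Q$ by $q'=(L^T)^{-1}q$. Then
\begin{equation}\label{e.leg}
|p'-q'|^2-|p-q|^2=(f-f_0)(p)+(f^*-f_0)(q).
\end{equation}

\begin{lemma}\label{l.leg}
Let each of the collections $(p_i)$ and $(q_j)$ affinely span $\R^d$, and let
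$|p_i'-q_j'|^2-|p_i-q_j|^2=a_i+b_j$. Then there is a unique $f$ with $G>0$ such that
$(p_i';q_j')$ is congruent to the deformation of $(p_i;q_j)$ by $f$, and
$a_i=(f-f_0)(p_i)$, $b_j=(f^*-f_0)(q_j)$. It depends continuously on the data.
\end{lemma}

\begin{proof}
Taking differences, we get
\begin{equation}\label{e.cross}
(p_i'-p_1')\cdot(q_j'-q_1')=(p_i-p_1)\cdot(q_j-q_1).
\end{equation}
This matrix has rank $d$. Hence $p_i'-p_1'=L(p_i-p_1)$ and
$q_j'-q_1'=(L^T)^{-1}(q_j-q_1)$ for a unique invertible $L$. Translate so that
$q'_j=(L^T)^{-1}q_j$. This determines $u$, and then \eqref{e.leg} determines $c$.
\end{proof}

Suppose that neither part of $\mathbf p\subset E^3$ is planar. The congruence classes
of placements equivalent to $\mathbf p$ are then identified with the points of
$$\cC=\{f:\ G>0,\ \ f=f_0\text{ on }P,\ \ f^*=f_0\text{ on }Q\}.$$
This set is compact, because the equivalent placements with one joint at the origin
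form a compact set.

If $\mathbf p$ is flexible, choose a non-constant analytic semialgebraic arc in $\cC$
starting at $f_0$. Its complex Zariski closure $X$ is an irreducible curve defined over
$\R$. Let $\tilde X$ be the normalization of the projective closure of $X$. The
coefficients of $f$ are meromorphic functions on $\tilde X$. The points where some of
them is infinite are called {\it poles}.

\begin{lemma}\label{l.oval}
Some connected component $X_0$ of the real locus of $\tilde X$ is mapped into $\cC$.
In particular, $\tilde X$ is not rational if it has a real pole.
\end{lemma}

\begin{proof}
The set of real points mapped into $\cC$ is non-empty. It is open because $G>0$ is an
open condition, and closed because $\cC$ is compact. The real locus of a rational curve
is connected.
\end{proof}

The plan is as follows. If $P$ is not contained in two planes, then the leading term of
$f$ at a pole is a quadric cone through $P$, and $Q$ leaves only finitely many positions
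for its vertex, all of them real (\S\ref{s.poles}). Together with Lemma~\ref{l.oval},
this gives at least three different vertices, and it gives (F4) when $X$ is a plane curve
(\S\ref{s.pencil}). Theorems~\ref{t2} and~\ref{t3} follow (\S\ref{s.23}). In the
remaining case of Theorem~\ref{t1}, each part has five joints on a conic, and we show that
these conics are coaxial circles (\S\ref{s.1}).

\section{Preliminary lemmas}

We read (F3) in any dimension $d\ge3$, with $x''\in\R^{d-2}$.

\begin{lemma}\label{l.diag}
A framework is flexible if it satisfies {\rm(F4)} and neither part is planar. It is also
flexible if it satisfies {\rm(F3)} and $P$ either spans $E^d$ or has two joints with the
same $x''$.
\end{lemma}

\begin{proof}
Let $\sigma(Q)=\{b\}$ and $\sigma(P)\subset a+\R e$. The deformation by
$f=\sum g_ix_i^2-c$ keeps the rod lengths if
$$\sum(g_i-1)e_i=0,\qquad \sum(g_i-1)a_i=c=\sum(1-1/g_i)b_i .$$
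Eliminating $c$, we get two equations for $g$. Their differentials at $g=(1,1,1)$ are $e$
and $a-b$, which are independent. So there is a curve of solutions.

For (F3), take $f=g|x'|^2+\gamma|x''|^2-c$. The only equation is
\begin{equation}\label{e.circ}
(g-1)r_1^2+(\gamma-1)h_1^2=(1-1/g)r_2^2+(1-1/\gamma)h_2^2 .
\end{equation}
It defines a smooth curve through $(1,1)$, and $g$ is not constant on it.
\end{proof}

\begin{lemma}\label{l.planar}
Suppose that each part contains five joints no three of which are collinear. Then each of
{\rm(F1)}, {\rm(F2)} implies flexibility. Conversely, a flexible framework with a planar
part satisfies one of them, up to exchange of the parts.
\end{lemma}

\begin{proof}
If $f_t^*=f_0+tB$, then $f_t=f_0-tB+O(t^2)$.

In case (F2), let $\bar p$ be the projection of $p$ to $\beta=\R^2$. Deform the points
$\bar p$ and $q$ by $f_t$, and place the new $p$ at the height
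$\pm(|p|^2-f_t(\bar p))^{1/2}$. The radicands are positive for small $t>0$. The rod
lengths are kept by \eqref{e.leg}, and the shape of $Q$ changes because $\deg B=2$.

In case (F1), let $\bar p,\bar q$ be the projections to the common line $\ell=\R$. There is
a polynomial $B\ne0$ of degree at most two which is positive on $P\cap\ell$ and negative on
$Q\cap\ell$. Deform the projections by $f_t$, and place the joints in their planes at the
distances $(|p|^2-f_t(\bar p))^{1/2}$ and $(|q|^2-f^*_t(\bar q))^{1/2}$ from $\ell$. The
result is equivalent to $\mathbf p$. It is not congruent to $\mathbf p$ since $f_t\ne f_0$.

Conversely, let equivalent non-congruent placements $\mathbf p'$ tend to $\mathbf p$. Their
parts are eventually not collinear. The rank $\rho$ of the matrix \eqref{e.cross} is the
same for all of them, and $\rho\le2$. If the parts of a placement have affine dimensions
$a$ and $b$, then $\rho\ge a+b-3$.

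{\it Case 1. $\rho=1$.} The parts of $\mathbf p$ and of $\mathbf p'$ lie in perpendicular
planes, and we may assume these to be the same two planes. Lemma~\ref{l.leg} applied to the
projections to $\ell$ gives a polynomial $f$. Here $a_i,b_j$ are the decrements of the
squared distances to $\ell$. Suppose that $p,q,p',q'$ lie on $\ell$ in this order. One rod
of this cycle is as long as the three others together, so the four joints stay on $\ell$ at
the same mutual distances. Then $f=f_0$, and $\mathbf p'$, being close to $\mathbf p$, is
congruent to it. Hence (F1) holds.

{\it Case 2. $\rho=2$.} Each $\mathbf p'$ has a planar part. Passing to a subsequence and
exchanging the parts if necessary, we may assume that $Q'$ and $Q$ lie in one plane $\beta$.
Apply Lemma~\ref{l.leg} to the projections to $\beta$, with $b_j=0$. We get $f\ne f_0$ such
that $B=f^*-f_0$ vanishes on $Q$ and $f(p)\le|p|^2$ for $p\in P\cap\beta$. On the other hand,
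$$f(p)=\max_y\,(2p\cdot y-f^*(y))\ge|p|^2-B(p),$$
with equality only if $\nabla B(p)=0$. The conic $B=0$ is smooth, as it passes through five
points no three of which are collinear. Hence $B(p)>0$.
\end{proof}

\section{Poles of the complexified motion}\label{s.poles}

In this section and the next one, $\mathbf p$ is flexible, $P$ is not contained in two
planes, and $Q$ is not planar. We homogenize $f$ with a variable $x_0$ and regard it as a
symmetric bilinear form $F$ on $\C^4$. For $q\in Q$, put
$$\lambda_q=q\cdot x-\tfrac12|q|^2x_0,\qquad F_q=F-2x_0\lambda_q .$$
Then
\begin{equation}\label{e.phi}
\phi_q:=\det F_q=\det G\cdot(|q|^2-f^*(q))
\end{equation}
vanishes on $X$. At $f=f_0$ the form $F_q$ is the homogenization of $|x-q|^2$.

Let $U$ be the complex linear span of $X-f_0$. It is defined over $\R$, and its elements
vanish on $P$.

\begin{lemma}\label{l.rank}
Every non-zero element of $U$ has rank at least $3$. Two non-proportional elements have no
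common kernel vector, and $\dim U\le3$.
\end{lemma}

\begin{proof}
A form of rank at most two is a product of two linear forms, and the real points of a complex
plane lie in a real plane. This proves the first claim. The second follows because a pencil of
ternary forms has a singular member. The third follows because the forms of rank at most two
make up a 7-dimensional cone in $\C^{10}$.
\end{proof}

\begin{lemma}[Main Lemma]\label{l.main}
Let $z$ be a pole of order $e$, let $\mu$ be the $e$-th power of a local parameter at $z$, and
let $A=\lim\mu F\in U$. Then the kernel of $A$ is spanned by a real vector $v$, the {\rm vertex}
of $z$, and the following holds.

{\rm(a)} Either $v=(1,o)$, where $o$ is equidistant from the joints of $Q$, or $v=(0,\nu)$,
where $\nu\cdot q$ takes exactly two values on $Q$.

{\rm(b)} $F(v,\cdot)$ is regular at $z$, and $F_q(v,v)$ vanishes at $z$ for all $q\in Q$.

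{\rm(c)} The order of $\det G$ at $z$ is congruent to $e$ modulo $2$.
\end{lemma}

\begin{proof}
We have $\det A=\lim\mu^4\phi_q=0$, so $A$ has rank 3. Let $v$ span its kernel, let $V_0$ be a
complement of $v$, and let $M=F|_{V_0}$. Then $M^{-1}=O(\mu)$, and $\det M$ has order $-3e$.
There is a unique $\tilde v=v+\theta$, $\theta\in V_0$, with $F(\tilde v,V_0)=0$, and
$\theta\to0$ at $z$. Put
$$s=F(\tilde v,\tilde v),\qquad \xi=x_0(\tilde v),\qquad \ell_q=\lambda_q(\tilde v),$$
$$a=M^{-1}(x_0,x_0),\qquad b_q=M^{-1}(x_0,\lambda_q),\qquad c_q=M^{-1}(\lambda_q,\lambda_q).$$
The last three functions are $O(\mu)$. Since $F=M\oplus s$, the formula for the determinant of
a perturbation of rank two turns $\phi_q=0$ into
\begin{equation}\label{e.key}
s\big((1-b_q)^2-ac_q\big)=2(1-b_q)\,\xi\ell_q+a\ell_q^2+c_q\xi^2 .
\end{equation}
Moreover $\det G=(\operatorname{adj}F)(x_0,x_0)$ is a constant multiple of
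$(as+\xi^2)\det M$.

{\it Case 1. $v=(1,o)$.} Take $V_0=\ker x_0$. Then $\xi=1$ and $a=b_q=0$, which gives (c).
Equation \eqref{e.key} reads $s=2\ell_q+O(\mu)$. In the limit, $q\cdot o-\frac12|q|^2$ does not
depend on $q$. So $o$ is equidistant from the joints of $Q$, and it is real because $Q$ is not
planar. Now $\ell_q-\ell_{q'}=(q-q')\cdot\theta=O(\mu)$, whence $\theta=O(\mu)$.

{\it Case 2. $v=(0,\nu)$.} Here $\xi\to0$ and $\ell_q\to\nu\cdot q$, which is not constant on $Q$.
The functions $a,\xi,s$ are not all identically zero, since $\det G\not\equiv0$. Let $\delta$ be
one of them of the least order at $z$. By \eqref{e.key},
$$\frac a\delta\,\ell_q^2+2\frac\xi\delta\,\ell_q-\frac s\delta=O(\mu).$$
In the limit, all the numbers $\nu\cdot q$ are roots of one non-zero polynomial of degree at most
two. Hence they take exactly two values, and this polynomial is quadratic with simple roots.
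Therefore $s$ and $\xi$ are $O(a)=O(\mu)$, and the discriminant $as+\xi^2$ has the same order as
$a^2$. This gives (c).

As the roots are simple, $\ell_q-\ell_{q'}=O(\mu)$ whenever $\nu\cdot q=\nu\cdot q'$. The
corresponding real forms $\lambda_q-\lambda_{q'}$, together with $x_0$, span the annihilator of
$v$, because $Q$ contains four affinely independent points. So $v$ may be taken real, and again
$\theta=O(\mu)$.

In both cases $s$ is bounded and $s-2\xi\ell_q\to0$. Now (b) follows from
$F(v,\cdot)=F(\tilde v,\cdot)-F(\theta,\cdot)$ and $F(v,v)=s+M(\theta,\theta)=s+O(\mu)$.
\end{proof}

We count vertices up to proportionality. By Lemma~\ref{l.rank}, the vertex $v$ determines $A$ up
to a factor. In particular $A$ is proportional to a real form.

\begin{lemma}\label{l.vert}
{\rm(a)} The number of different vertices is at least $\dim U$.

{\rm(b)} For each vertex $v$ there is $C\in U$ with $C(v,v)\ne0$.
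\end{lemma}

\begin{proof}
(a) The map $C\mapsto C(v,\cdot)$ on $U$ has kernel $\C A$. By Lemma~\ref{l.main}(b), $F$ is
therefore regular at $z$ modulo $\C A$. Modulo the span of all the forms $A$, it has no poles and
so is constant. Hence these forms span $U$.

(b) Otherwise each $F_q(v,v)$ is constant on $X$, and it is zero by Lemma~\ref{l.main}(b). At
$f_0$ the form $F_q$ is semidefinite with kernel spanned by $(1,q)$. Thus the real vector $v$ is
proportional to $(1,q)$ for every $q\in Q$, which is absurd.
\end{proof}

\section{The case of a pencil of quadrics}\label{s.pencil}

We have $\dim U\ge2$, since by Lemma~\ref{l.oval} the curve $X$ is not a line. In this section
$\dim U=2$, so $X$ is a curve in the plane $\Pi=f_0+U$.

\begin{lemma}\label{l.equal}
There are at least three different vertices, and the polynomial $\phi_q|_\Pi$ does not depend on
$q\in Q$.
\end{lemma}

\begin{proof}
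Let $A$ and $v$ belong to a pole. The derivative of $\det$ at $A$ in the direction $C$ is a
non-zero multiple of $C(v,v)$. By Lemma~\ref{l.vert}(b), the binary form $\det|_U$ is non-zero and
$A$ is its simple root. This form is the leading part of each $\phi_q|_\Pi$. So the quartic
$\phi_q=0$, which contains $X$, is smooth at the real point $A$ and is transversal there to the line
at infinity. It follows that all poles are real and simple, and that there are $k=\deg X$ of them,
with different vertices. By Lemma~\ref{l.oval}, either $k=4$, or $k=3$ and $X$ is smooth.

If $k=4$, the polynomials $\phi_q$ are proportional and have the same leading part. Hence they
coincide.

Let $k=3$, and let $\Phi=0$ be the equation of $X$. Then $\phi_q=\Phi L_q$, where the affine
functions $L_q$ have the same linear part. By Lemma~\ref{l.main}(c), $\det G$ has odd order at each
of the three poles. So it has a zero of odd order at some finite point $w\in X$. Diagonalize $G$
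over the local ring of $w$. In the resulting coordinates and the dual ones,
$$f=\sum(g_ix_i^2+2l_ix_i)+l_0,\qquad |q|^2=f^*(q)=\sum\frac{(q_i-l_i)^2}{g_i}-l_0,$$
where $g_i,l_i,q_i$ are regular at $w$. If one $g_i$ had a larger order than the other two,
multiplication by $g_i$ would give $q_i(w)=l_i(w)$ for all $q$, and $Q$ would be planar. Thus the two
largest orders are equal. As the sum of the three orders is odd, the smallest one is odd, and so
$G(w)=0$.

Hence $F_q(w)$ is divisible by $x_0$ and has rank at most two. So $w$ is a singular point of the
curve $\phi_q=0$. Since $X$ is smooth, $L_q(w)=0$ for all $q$, and the $L_q$ coincide.
\end{proof}

\begin{lemma}\label{l.box}
If $\dim U=2$, then {\rm(F4)} holds.
\end{lemma}

\begin{proof}
Let $C\in U$ be real and nondegenerate. In a suitable orthonormal basis,
$C=\sum(\mu_ix_i^2+2l_ix_i)+l_0$. By Lemma~\ref{l.equal} and \eqref{e.phi}, the rational function
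$$(f_0+tC)^*(q)-|q|^2=\sum\frac{(q_i-tl_i)^2}{1+t\mu_i}-tl_0-|q|^2$$
of $t$ does not depend on $q\in Q$. The coefficient of $t$ in its polynomial part shows that
$\sum_{\mu_i=0}l_iq_i$ is constant on $Q$. So $\mu_i=0$ would imply $l_i=0$, and $C$ would be
degenerate. Thus all $\mu_i\ne0$, and the quadric $C=0$ has the center $o=(-l_i/\mu_i)$. The residues
show that, for each eigenvalue $\mu$,
$$\sum_{\mu_i=\mu}(q_i-o_i)^2\quad\text{is constant on }Q .$$
Summing over $\mu$, we see that $o$ is the center of the unique sphere through $Q$. So it does not
depend on $C$, and we take it as the origin.

If $\nu$ is an eigenvector with a simple eigenvalue, then $(\nu\cdot q)^2$ is constant on $Q$. Only
finitely many directions have this property. Hence these eigendirections are locally constant on an
open set of real $C\in U$ where the multiplicities are constant. If there were a multiple eigenvalue
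on this set, $U$ would lie in the span of $x_1^2+x_2^2$, $x_3^2$, $1$ for some orthogonal coordinates.
It would then contain a non-zero combination of $x_3^2$ and $1$, contrary to Lemma~\ref{l.rank}.

So in fixed coordinates $U$ consists of polynomials $\sum\mu_ix_i^2+l_0$, and $\sigma(Q)=\{b\}$ with
all $b_i>0$. The elements of $U$ define a line containing $\sigma(P)$. If $b$ were on this line, each
$f=\sum g_ix_i^2-c$ in $X\cap\cC$ would satisfy $\sum(g_i-1)b_i=c=\sum(1-1/g_i)b_i$. Then
$\sum b_i(g_i+1/g_i-2)=0$, and so $f=f_0$, a contradiction.
\end{proof}

\section{Completing the proofs of Theorems \ref{t2} and \ref{t3}}\label{s.23}

Under the assumptions of \S\ref{s.poles}, Lemmas~\ref{l.vert}(a) and~\ref{l.equal} give at least three
vertices. At most one of them has the form $(1,o)$. By Lemma~\ref{l.main}(a),

\smallskip
$(*)$ {\it there are two affine functions $\varepsilon,\varepsilon'$ with linearly independent linear
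parts which take only the values $\pm1$ on $Q$.}

\begin{proof}[Proof of Theorem \ref{t2}]
Statement (a) follows from $(*)$. In view of Lemmas~\ref{l.diag} and~\ref{l.box}, for (b) it remains to
exclude $\dim U=3$ when $m\ge9$. In this case, by B\'ezout's theorem, all quadrics of $U$ contain an
irreducible curve $Y\subset\mathbb{CP}^3$.

The quadratic forms vanishing on a line make up a 7-dimensional space, in which the reducible forms make
up a 5-dimensional cone. Since $3+5>7$, Lemma~\ref{l.rank} shows that $Y$ is not a line. If $Y$ were
another plane curve, the restrictions of the elements of $U$ to its plane would be proportional, and again
$U$ would contain a reducible form. Finally, $Y$ is not the complete intersection of two quadrics, as it
lies on three independent ones.

So $Y$ is a twisted cubic. Projection from a point outside $Y$ cannot map it onto a conic. Hence the vertex
of every quadric cone containing $Y$ lies on $Y$. This contradicts Lemma~\ref{l.vert}(b).
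\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $d=3$, $m\ge7$, $n\ge6$, and let $\mathbf p$ be flexible and in general position. Then $P$ is not
contained in two planes, so $(*)$ holds. A plane contains at most three joints. Hence $n=6$, and each of
$\varepsilon,\varepsilon'$ takes each of its values three times. Two such sequences of signs differ in an even
number of places. So one of the planes $\varepsilon\pm\varepsilon'=0$ contains at least four joints, a
contradiction.

The examples come from Lemma~\ref{l.diag}. In each of them we choose the joints one by one, avoiding the
affine subspaces of dimension less than $d$ spanned by the earlier joints.

For $d=3$ and $n\le5$, take $Q$ among the points
$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1),\quad(-1,-1,-1),$$
no four of which are coplanar. Take $P$ on the non-planar analytic curve
$(\sqrt{s+1},\sqrt{s+2},\sqrt{s+3})$, $s>0$. Then (F4) holds.

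For $d=3$ and $m=n=6$, take three joints on each of the four circles in (F3), with $h_1\ne h_2$.

For $d\ge4$, each of the two sets in (F3) is a connected analytic manifold $S^1\times S^{d-3}$ which lies in
no hyperplane. So we can choose any number of joints on each.
\end{proof}

\section{Completing the proof of Theorem \ref{t1}}\label{s.1}

By Lemmas~\ref{l.diag} and~\ref{l.planar}, it remains to prove (F3) for a flexible framework with no planar
part. Since $m,n\ge9$, Theorem~\ref{t2}(b) shows that each part lies in two planes. So some plane $\alpha$
contains five joints of $P$ no three of which are collinear. They lie on a unique conic $\Gamma=\{C=0\}$, and it
is smooth. In the same way, five joints of $Q$ lie on a smooth conic $\Gamma'$ in a plane $\beta$.

Let $X$ be as in \S\ref{s.scheme}. For $f\in X\cap\cC$ we have $f|_\alpha=f_0+tC$ for some $t$, and $f^*=f_0$ on
$\Gamma'$. The function $t$ is not constant. Otherwise the five joints in $\alpha$ would keep their mutual
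distances, each joint of $Q$ would have at most two positions relative to them, and $X\cap\cC$ would be finite.

\begin{lemma}\label{l.conics}
$\Gamma$ and $\Gamma'$ are circles with a common axis. If this is the $x_3$-axis, then every $f\in X$ has the form
$g\,(x_1^2+x_2^2)+\gamma(x_3+u)^2-c$ (when $\det G\neq0$), and $g$ is not constant on $X$.
\end{lemma}

\begin{proof}
Let $\alpha=\{x_3=0\}$ and $f\in X\cap\cC$. Compare the maxima of $2x\cdot y-f(x)$ over $\R^3$ and over $\alpha$.
This gives
\begin{equation}\label{e.h}
f^*(y)=(f|_\alpha)^*(y_1,y_2)+\eta(y)^2
\end{equation}
with an affine function $\eta$. So, for infinitely many $t$, the restriction to $\Gamma'$ of
$R_t=|y|^2-(f_0|_\alpha+tC)^*(y_1,y_2)$ is the square of an affine function. We may assume that
$C=\mu_1x_1^2+\mu_2x_2^2-1$ or $C=\mu_1x_1^2-2x_2$, with $\mu_i\ne0$. Then, respectively,
$$R_t=y_3^2+\sum_{i=1,2}\frac{t\mu_i\,y_i^2}{1+t\mu_i}-t,\qquad
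R_t=y_3^2+\frac{t\mu_1y_1^2}{1+t\mu_1}-2ty_2-t^2 .$$

The complex affine functions on $\Gamma'$ form a 3-dimensional space $\mathcal A$ spanned by $1,y_1,y_2,y_3$.
Parametrizing $\Gamma'$, we identify them with binary quadratic forms. Squaring is then an embedding
$\mathbb P^2\to\mathbb P^4$. Let $D(t)$ be the product of the distinct factors $1+t\mu_i$. It follows that on
$\Gamma'$
$$D(t)R_t=\psi(t)\,\eta_t^2 ,$$
where $\psi$ is a scalar polynomial and $\eta_t$ is a polynomial in $t$ with values in $\mathcal A\setminus\{0\}$.
The left side has degree at most 3 in $t$, so $\eta_t=\eta_0+t\eta_1$. Its leading coefficient is a non-zero
constant function. So we may assume that either $\eta_t=1$ or $\eta_1=1$.

Let $\mathcal B$ be the span of $1$ and $\eta_0$. Setting $t=0$, we get $y_3\in\mathcal B$. If $\Gamma$ is a central
conic with $\mu_1\ne\mu_2$, setting $t=-1/\mu_i$ gives $y_1,y_2\in\mathcal B$. If $\Gamma$ is a parabola, setting
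$t=-1/\mu_1$ gives $y_1\in\mathcal B$, and the coefficient of $t^2$ gives $y_2\in\mathcal B$. In both cases
$\mathcal A=\mathcal B$, which is impossible.

Thus $\Gamma$ is a circle, $\mu_1=\mu_2=\mu>0$, and
$$D(t)R_t=(1+t\mu)(y_3^2-t)+t\mu(y_1^2+y_2^2).$$
If $\eta_1=1$, this equals $-\mu(t+\eta_0)^2$. The coefficient of $t$ shows that $\eta_0$ is real. Then
$y_3^2=-\mu\eta_0^2$ forces $\eta_0=0$, which was excluded. So $\eta_t=1$. This means that $y_3$ and $y_1^2+y_2^2$
are constant on $\Gamma'$, so $\Gamma'$ is a circle coaxial with $\Gamma$. The function $\eta$ in \eqref{e.h} is
constant on $\Gamma'$, so it depends on $y_3$ only. This gives the stated form of $f$, with $g=1+t\mu$.
\end{proof}

Choose joints $p_1\in P\cap\alpha$, $p_2\in P\setminus\alpha$, $q_1\in Q\cap\beta$ and $q_2\in Q\setminus\beta$. Let
$z_i,z_j'$ be their third coordinates, and let $\rho_i,\rho_j'$ be their squared distances from the axis. Move the
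origin along the axis so that $z_1'+z_2'=0$. Subtracting the equations for $q_1,q_2$, and then those for $p_1,p_2$, we get
\begin{align*}
2u\,(z_1'-z_2')&=(1/g-1)(\rho_1'-\rho_2'),\\
\gamma\,(z_1+z_2+2u)&=z_1+z_2-(g-1)\frac{\rho_1-\rho_2}{z_1-z_2}.
\end{align*}
So $u$ is a rational function of $g$. If $z_1+z_2+2u\not\equiv0$, then so are $\gamma$ and $c$. In that case
$g:\tilde X\to\mathbb{CP}^1$ is an isomorphism defined over $\R$, and it maps $X_0$ onto $\mathbb{RP}^1$. But $g>0$ on
$X_0$ by Lemma~\ref{l.oval}.

Hence $z_1+z_2+2u\equiv0$. Since $u=0$ at $f_0$, we get $u\equiv0$ and $z_1+z_2=0$. The two equations now give
$\rho_1=\rho_2$ and $\rho_1'=\rho_2'$.

Thus one plane reflects $\alpha$ to the horizontal plane through $p_2$, and $\beta$ to the horizontal plane through
$q_2$. As $p_2$ and $q_2$ were chosen independently, this plane does not depend on them. As $p_1$ and $q_1$ were
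arbitrary too, all joints lie on four circles as in (F3). Finally, $(r_1,h_1)\ne(r_2,h_2)$, because otherwise
\eqref{e.circ} has no positive solution except $g=\gamma=1$. Theorem~\ref{t1} is proved.\qed

\section{Flexibility of spherical and hyperbolic frameworks}\label{s.sph}

We realize $S^d$ and $H^d$ in $\R^{d+1}$ as the quadric $\langle x,x\rangle=x_0^2\pm(x_1^2+\dots+x_d^2)=1$ or one of its
sheets. Planes are cut out by linear subspaces. On the sphere we assume that no two joints are antipodal. The map
$\sigma$ and condition (F4) are defined as before, in any orthonormal basis.

\begin{theorem}
Theorems~\ref{t2} and~\ref{t3} hold in spherical and hyperbolic spaces, with the word ``parallel'' omitted from
Theorem~\ref{t2}{\rm(a)}.
\end{theorem}

\begin{proof}
We indicate all the changes. If both parts span, an equivalent placement has the form $p'=Lp$, $q'=(L^*)^{-1}q$. Its
congruence class is given by the form $F=\langle L\,\cdot,L\,\cdot\rangle$. Regard $q$ as the linear form
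$\langle q,\cdot\rangle$. The equations are $F(p,p)=1$ and $F^{-1}(q,q)=1$. The set $\cC$ is compact and is open in the set
of their real solutions. Put $F_q=F-\langle q,\cdot\rangle^2$, so that
$$\phi_q=\det F-(\operatorname{adj}F)(q,q).$$
At the initial point $F_0=\langle\,,\rangle$, the form $F_q$ is semidefinite with kernel $\R q$. Lemmas~\ref{l.oval}
and~\ref{l.rank} are unchanged.

{\it The Main Lemma.} Equation \eqref{e.key} becomes
$$\langle q,\tilde v\rangle^2=s\big(1-M^{-1}(q,q)\big)=s\,(1+O(\mu)).$$
Since $Q$ spans, $s$ is finite and non-zero at $z$, and we may scale $v$ so that $s(z)=1$. Then $\langle q,v\rangle=\pm1$ for
all $q\in Q$, which replaces (a). So $v$ is real, $\tilde v/\sqrt s=v+O(\mu)$, and $\theta=O(\mu)$. Statement (b) follows as
before, and (c) holds for $\det F=s\det M$. Lemma~\ref{l.vert} is unchanged.

{\it Lemma~\ref{l.equal}.} For $k=3$, diagonalize $F$ at a zero $w$ of $\det F$ of odd order. Again the two largest orders of
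the diagonal entries are equal. The sum of the other two is then odd, so $\operatorname{rank}F(w)\le1$. Hence
$\operatorname{rank}F_q(w)\le2$, as required.

{\it Lemma~\ref{l.box}.} Now $(\operatorname{adj}F)(q,q)$ does not depend on $q$ for $F\in\Pi$. Take three poles, with leading
forms $A_i$ and vertices $v_i$. On the branch of the curve $\{\det F=0\}\subset\Pi$ tending to $A_i$, the kernel of $F$ is
spanned by a vector $v$ close to $v_i$, and $\langle q,v\rangle^2$ does not depend on $q$. There are finitely many such
directions, so $v=v_i$. Thus the affine map $F\mapsto F(v_i,\cdot)$ vanishes on a curve in $\Pi$, but not at $F_0$. Hence
$$F(v_i,\cdot)=g_i(F)\,\langle v_i,\cdot\rangle ,$$
where $g_i$ is a non-constant affine function whose linear part vanishes at $A_i$. The $g_i$ are different, so the $v_i$ are
mutually orthogonal. They are not isotropic, by Lemma~\ref{l.vert}(b).

Completing the $v_i$ to an orthogonal basis and normalizing it, we make all $F\in\Pi$ diagonal. Then $\sigma(Q)$ is a point,
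and $\sigma(P)$ lies on the line defined by $U$. Suppose that the point is on the line. For a diagonal $L$ close to the identity
and coming from $X$, the vectors $Lq$ and $L^{-1}q$ are then points of our space with scalar product 1. So they coincide. As no
coordinate of $q$ vanishes, $L=1$, a contradiction.

{\it Conclusion.} There are at least three vertices. Any two of them give two planes $\langle v\pm v',\cdot\rangle=0$ whose union
contains $Q$. This proves Theorem~\ref{t2}(a), and the necessity of (F4) follows as in \S\ref{s.23}. If $m\ge7$, $n\ge6$ and the
joints are in general position, then $n=6$, and any two of the three sign sequences $(\langle q,v\rangle)_{q\in Q}$ differ in
exactly three places. This is impossible, because the sum of the three numbers of differences is even.

For the flexes, take $F=g_0x_0^2\pm\sum g_ix_i^2$ in case (F4). The conditions for two points of the line and for $\sigma(Q)$ are
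three equations in four unknowns, with independent differentials at $F_0$. In case (F3), take
$F=g_0x_0^2\pm(g|x'|^2+\gamma|x''|^2)$. This gives two such equations in three unknowns. Finally, we scale down the boxes, curves
and manifolds of \S\ref{s.23} and use them for the coordinates $x_1,\dots,x_d$, with $x_0>0$. The joints are then chosen in general
position as before.
\end{proof}

\end{document}
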